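\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fact}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{0.82\textwidth}\em #2\end{minipage}\end{equation}\ignorespaces}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Even $A$-cycles have the Erd\H os-P\'osa property\\ with bound $O(k\log k)$, for edges and for vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that a graph without $k$ edge-disjoint even $A$-cycles has $O(k\log k)$ edges
that meet all even $A$-cycles, and that the same is true for vertices in place of edges.
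Both bounds are optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The theorem of Erd\H os and P\'osa~\cite{EP65} makes two assertions. The first is qualitative:
if a graph has no $k$ disjoint cycles, then all its cycles can be met by a set of vertices,
a \emph{hitting set}, whose size depends only on~$k$. The second is quantitative:
$O(k\log k)$ vertices suffice, and this order is best possible. Both remain true
for edge-disjoint cycles and hitting sets that consist of edges.

The qualitative assertion is known for many kinds of constrained cycles, at least in the vertex
version; see~\cite{GHKOY25} for a very general result. The optimal bound is known far less often.
It holds, for vertices and for edges, for \emph{$A$-cycles}, the cycles that meet a given vertex
set $A$~\cite{PW12}, and for cycles of at least a fixed length~\cite{MNSW17,CJU20}.
For even cycles it follows from the corresponding result on theta graphs~\cite{CRST18}.

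This article is about cycles that satisfy two of these constraints at once, the even $A$-cycles.
Kakimura and Kawarabayashi~\cite{KK12} proved with graph minor methods that they admit vertex
hitting sets of bounded size, without making the bound explicit. Bruhn derived the edge version from this.

\begin{theorem}[Bruhn~\cite{Bru19}]\label{bruhnthm}
Let $g(k)$ be a bound on the size of a vertex hitting set for even $A$-cycles in graphs without
$k$ disjoint even $A$-cycles. Then every graph contains $k$ edge-disjoint even $A$-cycles or a set
of at most $1080k^5\cdot g(k)$ edges that meets all even $A$-cycles.
\end{theorem}

Bruhn also showed that the edge version becomes false if the cycles are in addition required to
have length at least~$5$, or if divisibility by~$2$ is replaced by divisibility by any $m>2$.
What remains is the size of the hitting set. Even with the best possible $g$,
Theorem~\ref{bruhnthm} yields only $O(k^6\log k)$, and I am not aware of any later improvement.
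I determine the correct order in both versions.

\begin{theorem}\label{mainthm}
There is a constant $c$ such that for every graph $G$, every $A\subseteq V(G)$ and every integer $k\geq 2$:
\begin{enumerate}[\rm (i)]
\item $G$ contains $k$ edge-disjoint even $A$-cycles or a set of at most $ck\log k$ edges that meets all even $A$-cycles; and
\item $G$ contains $k$ disjoint even $A$-cycles or a set of at most $ck\log k$ vertices that meets all even $A$-cycles.
\end{enumerate}
\end{theorem}

The proof does not use Theorem~\ref{bruhnthm} or the theorem of Kakimura and Kawarabayashi, and it needs
no structure theorem of graph minor theory. The constant $c$ is large, and I have not tried to optimise it.

As in~\cite{Bru19}, even cycles will be found in \emph{theta graphs}, or \emph{thetas} for short: unions of three
internally disjoint paths with the same two ends. Suppose that each edge of a graph is red or black.
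A path or cycle is \emph{red} if it contains a red edge, and a theta is \emph{red} if all three of its cycles are red.
When the red edges are those incident with $A$, every red theta contains an even $A$-cycle.
Theorem~\ref{mainthm} will be a quick consequence of the following result, in which parity no longer appears.

\begin{theorem}\label{thetathm}
There is a constant $c$ such that for every graph $G$ with red and black edges and every integer $k\geq 2$:
\begin{enumerate}[\rm (i)]
\item $G$ contains $k$ edge-disjoint red thetas or a set of at most $ck\log k$ edges that meets all red thetas; and
\item $G$ contains $k$ disjoint red thetas or a set of at most $ck\log k$ vertices that meets all red thetas.
\end{enumerate}
\end{theorem}

The vertex version is proved in Section~\ref{secvertex} with a \emph{frame}, a maximal subgraph of bounded degree
in which packing is easy. This technique goes back to Simonovits~\cite{Sim67}; see also~\cite{BHJ18}.

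The edge version is harder. After setting aside $O(k\log k)$ red edges, we may assume that all others lie in
$O(k\log k)$ \emph{strings}, chains of subgraphs that attach to the rest of the graph in only two vertices.
Strings, and the way in which they produce thetas, are adapted from~\cite{Bru19}. A string has two capacities:
the number of cycles that can pass through it, and the number of these that it can turn into red thetas.
Treating each order of magnitude of the capacities separately would cost a second factor $\log k$.
To avoid this, Section~\ref{seclayers} handles the first kind of capacity on all scales at once, and
Section~\ref{sectokens} then deals with the second. Section~\ref{secmain} finds the strings and finishes the proof.

\section{The bound is optimal}

The classical example for cycles carries over without any difficulty.

\begin{proposition}
There is an $\varepsilon>0$ such that for all large $k$ there are a graph $G$ and a set $A\subseteq V(G)$
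such that $G$ has no $k$ edge-disjoint even $A$-cycles, while every set of vertices or of edges that meets all
even $A$-cycles has size at least $\varepsilon k\log k$.
\end{proposition}
\begin{proof}
By Erd\H os and Sachs~\cite{ES63}, there is a $\delta>0$ such that for every large even $n$ some cubic graph
on $n$ vertices has girth at least $\delta\log n$. Take such a graph with
$\frac13\delta k\log k\leq n\leq\frac12\delta k\log k$. For large $k$ it has at most $3n/(2\delta\log n)<k$
edge-disjoint cycles. Subdivide every edge once and let $A$ contain all vertices. Then every cycle is an even $A$-cycle.
The cycle space has dimension greater than $n/2$, and deleting a vertex or an edge lowers the dimension by at most~$2$.
So every hitting set has size at least $n/4$.
\end{proof}

\section{Basic definitions and lemmas}

Notation that is not explained here can be found in~\cite{Die17}. Logarithms have base~$2$, and
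all constants hidden in the $O$-notation are absolute. Auxiliary graphs may have loops and parallel edges;
these form cycles of length $1$ and $2$, and a cycle of length~$2$ counts as $2$-connected.
I write $\cyc(G)$ for the dimension of the cycle space of $G$, that is, for $|E(G)|-|V(G)|$ plus the number of components.
In a graph without thetas the cycles are pairwise edge-disjoint. Such a graph $G$ therefore has exactly $\cyc(G)$ cycles,
and if it has no loops then $|E(G)|\leq 2|V(G)|$.

For a vertex set $U$, a \emph{$U$-path} is a path with two distinct ends in $U$ and no inner vertex in $U$.
The fan lemma, applied to a vertex that subdivides a given edge, shows:
\fact{fan}{if $G$ is $2$-connected, $U\subseteq V(G)$ and $|U|\geq 2$, then every edge of $G$ lies in a $U$-path.}

I use three results from the literature. In the first, part~(i) is the edge version of the Erd\H os-P\'osa
theorem (see~\cite{Die17}), and part~(ii) is the case $r=3$ of Theorem~1 of Chatzidimitriou, Raymond, Sau and
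Thilikos~\cite{CRST18}, who credit the vertex version to Fiorini, Joret and Sau.

\begin{theorem}\label{epthm}
There is a constant $\gamma\geq 1$ such that for all $k\geq 2$ and every loopless multigraph $G$:
\begin{enumerate}[\rm (i)]
\item if $G$ has no $k$ edge-disjoint cycles then $\cyc(G)\leq\gamma k\log k$; and
\item if $G$ has no $k$ disjoint (resp.\ edge-disjoint) thetas then some set of at most $\gamma k\log k$
vertices (resp.\ edges) meets all thetas.
\end{enumerate}
\end{theorem}

The constant $\gamma$ is fixed from now on. The second result is the theorem of Chudnovsky et al.\ on non-zero paths in group-labelled graphs,
where the red edges are labelled with distinct basis vectors of a vector space over $\mathbb F_2$ and the black edges with~$0$.
Paths of this kind were first used for $A$-cycles in~\cite{KKM11}.

\begin{theorem}[Chudnovsky et al.~\cite{CGG06}]\label{paththm}
Let $U$ be a vertex set in a graph with red and black edges, and let $q\geq 1$. Then there are $q$ disjoint red $U$-paths
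or at most $2q-2$ vertices that meet all red $U$-paths.
\end{theorem}

Given a vertex set $T$, the \emph{element-connectivity} of distinct $x,y\in T$ is the maximum number of $x$--$y$~paths
that pairwise share no edge and no vertex outside~$T$.

\begin{theorem}[Chekuri and Korula~\cite{CK14}]\label{elementthm}
Let $e$ be an edge of a graph $G$ that has no end in $T\subseteq V(G)$. Then in one of $G-e$ and $G/e$ all pairs
of vertices of $T$ have the same element-connectivity as in $G$.
\end{theorem}

The next lemma contains two observations from~\cite{Bru19}.

\begin{lemma}\label{redlem}
\begin{enumerate}[\rm (i)]
\item Every red theta contains an even red cycle.
\item If a $2$-connected graph has a red cycle $C$ and a red edge $f\notin E(C)$, then it contains a red theta.
\end{enumerate}
\end{lemma}
\begin{proof}
Two of the three paths of a theta have the same parity, which gives~(i).
For~(ii), add to $C$ a $V(C)$-path through $f$, using~\eqref{fan}. The two new cycles both contain $f$.
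\end{proof}

\begin{lemma}\label{countlem}
Let a graph $J$ be the union of $p$ disjoint connected subgraphs $K_1,\ldots,K_p$ and of $q$ distinct, internally disjoint paths,
each of which joins two different $K_i$ and has no inner vertex in any $K_i$.
If $J$ has no theta then $q\leq 2p$. If $J$ has no $k\geq 2$ edge-disjoint thetas then $q\leq 2p+2\gamma k\log k$.
\end{lemma}
\begin{proof}
In the first case, contract each $K_i$ to a vertex and each path to an edge. The result is a loopless multigraph without
thetas, so $q\leq 2p$. In the second case, delete at most $\gamma k\log k$ edges to destroy all thetas.
Each deletion destroys at most one path or raises the number of connected subgraphs by at most one. Now apply the first case to what is left.
\end{proof}

The last lemma of this section is a variant of a well-known fact about trees.

\begin{lemma}\label{treelem}
Every set $h$ of at least three vertices in a tree can be partitioned into sets of sizes between $3$ and $6$
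that lie in pairwise edge-disjoint subtrees.
\end{lemma}
\begin{proof}
Assume $|h|\geq 7$, root the tree, and choose a vertex $x$ as far from the root as possible such that $x$ and its
descendants include three vertices of $h$. Each branch below $x$ contains at most two vertices of $h$.
So we can select some of these branches, and possibly $x$, such that the selection contains exactly three or four vertices of $h$.
These form one set of the partition. Remove them from $h$, delete the selected branches but not $x$, and apply induction.
\end{proof}

\section{Vertex hitting sets}\label{secvertex}

In this section we prove Theorem~\ref{thetathm}\,(ii). Let $G$ be a graph without $k\geq 2$ disjoint red thetas.

A \emph{branch vertex} of a subgraph $H$ is a vertex of degree at least~$3$ in $H$, and a cycle of $H$ is \emph{short}
if it contains exactly two branch vertices. We call $H$ a \emph{frame} if
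\begin{enumerate}[\rm (F1)]
\item every cycle of $H$ is red and contains at least two branch vertices;
\item all degrees in $H$ are between $2$ and $5$; and
\item every set of edge-disjoint short cycles in $H$ has size at most $\cyc(H)/2$.
\end{enumerate}
The empty graph is a frame. Fix a frame $H$ for which $|E(H)|-|V(H)|$ is maximum and which, subject to this, has
as many red edges as possible. Put $m=\cyc(H)$, and let $V_3$ be the set of branch vertices.
The edges of $H$ are partitioned by the $V_3$-paths in $H$, which we call \emph{segments}. Since
\begin{equation}\label{degsum}
\sum_{v\in V_3}(d_H(v)-2)=2(|E(H)|-|V(H)|)\leq 2m,
\end{equation}
there are at most $2m$ branch vertices and at most $3m$ segments.

\begin{lemma}\label{framesizelem}
$m\leq 24\gamma k\log k$.
\end{lemma}
\begin{proof}
By (F1) all thetas in $H$ are red. Hence Theorem~\ref{epthm} yields a set $X$ of at most $\gamma k\log k$ vertices
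such that $H-X$ has no theta. By (F2), the number $n$ of cycles of $H-X$ satisfies $n=\cyc(H-X)\geq m-4|X|$.
These cycles are edge-disjoint, so a branch vertex $v$ lies in at most $\lfloor d_H(v)/2\rfloor\leq d_H(v)-2$ of them.
With (F1), (F3) and~\eqref{degsum} we get $3n-m/2\leq 2m$. Thus $m-4|X|\leq 5m/6$.
\end{proof}

The \emph{core} of a red segment is its shortest subpath that contains all its red edges.
Delete from $H$ the branch vertices as well as the edges and inner vertices of all cores.
The components that remain are the \emph{pieces}. Each piece is a path without red edges in the interior of a segment, and
there are at most $6m$ pieces. Let $U$ be the set of all vertices in pieces, and put $G'=G-V_3$.

\begin{lemma}\label{twoseglem}
A connected subgraph of $G'$ that meets two segments also meets two pieces.
\end{lemma}
\begin{proof}
In the subgraph, take a shortest path $Q$ whose ends lie in different segments. It has no inner vertex and no edge in $H$.
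We are done if both ends lie in $U$. So suppose that one end $x$ is an inner vertex of the core of a segment $P$.
Any cycle of $H\cup Q$ through $Q$ continues from $x$ along $P$ to an end of $P$. It is therefore red and contains at least three branch
vertices of $H\cup Q$. Every other cycle is a cycle of $H$, and is short only if it was short in $H$.
As $\cyc(H\cup Q)\geq m$, the graph $H\cup Q$ is a frame, contrary to the choice of $H$.
\end{proof}

\begin{lemma}\label{twopiecelem}
Every red theta in $G'$ meets at least two pieces.
\end{lemma}
\begin{proof}
Suppose that a red theta $\theta\subseteq G'$ meets at most one piece. By Lemma~\ref{twoseglem} it meets at most one segment.
Note that $\theta$ has no two edge-disjoint cycles. If $\theta$ is disjoint from $H$, it follows that $H\cup\theta$ is a frame,
which contradicts the choice of $H$.

So $\theta$ meets exactly one segment $P$. Let $x$ and $y$ be the first and the last vertex of $P$ in $\theta$; possibly $x=y$.
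Obtain $H'$ from $H$ by deleting the edges and inner vertices of $xPy$ and then adding $\theta$.
Then $H'$ satisfies (F2), and both $\cyc$ and the difference between the numbers of edges and vertices have grown by~$2$.

If $P$ is red then it has a red edge outside $xPy$, as otherwise $x$ and $y$ would lie in different pieces.
Consider a cycle $C$ of $H'$ that meets $\theta$ but is not contained in it. Then $C$ contains all of $P$ outside $xPy$.
In particular it contains three branch vertices, namely $x$ and the ends of $P$. If $P$ is red then so is $C$. If $P$ is not red,
then replacing $C\cap\theta$ by $xPy$ gives a cycle of $H$, whose red edges all lie in $C$.
This proves (F1). Moreover, every short cycle of $H'$ is a cycle of $\theta$ or a short cycle of $H$, which proves (F3).
So $H'$ is a frame, again a contradiction.
\end{proof}

\begin{lemma}\label{fewpathslem}
Every set of disjoint red $U$-paths in $G'$ has size at most $18m+2\gamma k\log k$.
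\end{lemma}
\begin{proof}
We first consider a red $U$-path $Q\subseteq G'$ with both ends in the same piece $L$. Let $P$ be the segment that contains $L$.
By Lemma~\ref{twoseglem}, $Q$ meets no other segment. If $Q$ had no inner vertex in $P$, we could substitute $Q$ for the subpath of $L$ between
its ends, and would get a frame with the same difference between the numbers of edges and vertices but with more red edges.
Hence $Q$ contains an inner vertex of the core of $P$.

Suppose that $Q_1,Q_2$ are two disjoint such paths for the same piece $L$, and let $C_i$ be the cycle in $L\cup Q_i$.
If $C_1$ and $C_2$ meet then they share an edge of $L$. If not, they are joined by two disjoint paths, one in $L$ and one in the
interior of the core. In either case $C_1\cup C_2$ lies in a $2$-connected subgraph of $G'$ that meets no piece other than $L$.
As $C_1$ misses the red edges of $Q_2$, Lemma~\ref{redlem} gives a red theta that contradicts Lemma~\ref{twopiecelem}.

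Thus, in a set of disjoint red $U$-paths, at most $6m$ have both ends in one piece. The union $J$ of the other paths and all pieces has maximum
degree at most~$3$, and all its cycles are red. Edge-disjoint thetas in $J$ are therefore disjoint red thetas,
and Lemma~\ref{countlem} shows that there are at most $12m+2\gamma k\log k$ of these other paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thetathm}\,(ii)]
By Theorem~\ref{paththm} and Lemmas~\ref{framesizelem} and~\ref{fewpathslem}, some set $X$ of $O(k\log k)$ vertices meets all red $U$-paths in $G'$.
Every red theta in $G'$ has two vertices in $U$, by Lemma~\ref{twopiecelem}, and hence contains a red $U$-path, by~\eqref{fan}.
So $V_3\cup X$ meets every red theta of $G$.
\end{proof}

\section{Gates and layers}\label{seclayers}

A \emph{gated graph} is a loopless multigraph $G$ together with a matching $M$. The edges in $M$ are the \emph{gates},
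and all other edges are \emph{ordinary}. Gates will later stand for strings. They may be shared by any number of cycles,
and they may not be put into a hitting set. Accordingly, for $Y\subseteq M$ let $\tau(Y)$ be the smallest size of a set of
ordinary edges that meets every cycle through a gate of $Y$.

For a set $E'$ of ordinary edges, take the spanning subgraph of $G$ with edge set $E'\cup M$, contract all its edges outside $Y$, and
let $\rho_Y(E')$ be the dimension of the cycle space of the result. The aim of this section is the following proposition.

\begin{proposition}\label{layerprop}
For every gated graph and every set $Y$ of gates there are disjoint sets $E_1,\ldots,E_q$ of ordinary edges such that
\[
\tau(Y)\leq 366\sum_{j=1}^q\rho_Y(E_j).
\]
\end{proposition}

We call the sets $E_j$ \emph{layers}. Contracting the gates outside $Y$, and deleting any loops that arise, affects neither side of the inequality.
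So we assume that $Y=M\neq\emptyset$. Let $B=G-Y$, and let $T$ be the set of ends of the gates.

For a partition $\cP$ of $T$, let $Y/\cP$ be the multigraph whose vertices are the classes of $\cP$ and whose edges are the gates.
Put $\rho(\cP)=\cyc(Y/\cP)$, and call $\cP$ \emph{acyclic} if $\rho(\cP)=0$.
The cycle space of $Y/\cP$ consists of the sets of gates that have an even number of ends in every class.
Refining $\cP$ can therefore only shrink the cycle space. Merging two classes raises $\rho$ by at most~$1$.

We will work with hypergraphs whose vertex set contains $T$; the graph $B$ is one of them. Hyperedges have size at least~$2$ and may be repeated.
In a hypergraph $\cG$, let $d(x)$ be the number of hyperedges that contain the vertex $x$, let $d(X)$ be the number of hyperedges that meet both $X$
and its complement, and let $\lambda(x,y)$ be the minimum of $d(X)$ over all $X$ with $x\in X$ and $y\notin X$.
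For each integer $s\geq 1$, the condition that $x=y$ or $\lambda(x,y)\geq s$ is an equivalence relation on $T$. Let $\cP_s$ be the partition into its classes, and put
\[
\rho(\cG)=\rho(\cP_1)\qquad\text{and}\qquad\Phi(\cG)=\sum_{s\geq 1}\rho(\cP_s).
\]
The sum is finite, as $Y$ is a matching and $\cP_s$ consists of singletons when $s$ is large.

The \emph{cost} of a partition $\cP$ of $T$ for a hypergraph $\cH$ with vertex set $T$ is the sum, over all hyperedges $h$, of the number of classes met by $h$ minus one.
Let $\sigma(\cH)$ be the least cost of an acyclic partition.

The first lemma follows the analysis of greedy splitting for minimum $k$-cuts by Saran and Vazirani~\cite{SV95}.
A related argument for subset feedback edge sets is in~\cite{ENSZ00}.

\begin{lemma}\label{philem}
$\tau(Y)\leq\Phi(B)$, and $\Phi(\cH)\leq 2\sigma(\cH)$ for every hypergraph $\cH$ on~$T$.
\end{lemma}
\begin{proof}
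Start with $\cQ_0=\{T\}$. As long as $\cQ_i$ is not acyclic, choose a set $X_i\subseteq V(B)$ such that splitting all classes of $\cQ_i$ along $X_i$
gives a partition $\cQ_{i+1}$ with $\rho(\cQ_{i+1})<\rho(\cQ_i)$, and such that $d(X_i)$ is minimum subject to this.
A cycle $C$ of $Y/\cQ_i$ has exactly two ends $x,y$ of its gates in each class that it visits, and any set that separates $x$ from $y$
removes $C$ from the cycle space. So $X_i$ exists, and $\lambda(x,y)\geq d(X_i)$ for all such pairs.
If $d(X_i)\geq s$, it follows that every cycle of $Y/\cQ_i$ lies in the cycle space of $Y/\cP_s$, and thus that $1\leq\rho(\cQ_i)\leq\rho(\cP_s)$.
Consequently $d(X_i)\geq s$ for at most $\rho(\cP_s)$ indices $i$, and $\sum_i d(X_i)\leq\Phi(B)$.
Once all edges of $B$ that leave some $X_i$ are deleted, the components of $B$ induce an acyclic partition of $T$, and no gate lies on a cycle.
This proves the first inequality.

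For the second, let $\cP$ be an acyclic partition of cost $\sigma(\cH)$. Then $\sum_{X\in\cP}d(X)\leq 2\sigma(\cH)$.
A class $X\in\cP$ with $d(X)<s$ is a union of classes of $\cP_s$. Merging all other classes of $\cP$ into one thus yields a partition that $\cP_s$ refines.
Hence $\rho(\cP_s)$ is at most the number of classes $X\in\cP$ with $d(X)\geq s$. Now sum over~$s$.
\end{proof}

A hypergraph $\cH$ on $T$ is \emph{realised} in $\cG$ if we can assign to each hyperedge $h$ of $\cH$ a connected set of hyperedges of $\cG$
whose union contains $h$, such that no hyperedge of $\cG$ is used twice. This relation is transitive, and no vertex has larger degree in $\cH$ than in $\cG$.

The next lemma is a form of the splitting-off theorem for hypergraphs of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni~\cite{BCKK23}.
That this theorem follows from Theorem~\ref{elementthm} was pointed out in~\cite{CCK25}.

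\begin{lemma}\label{splitlem}
In every hypergraph $\cG$ some hypergraph $\cH$ on $T$ is realised such that $\lambda_\cH(x,y)=\lambda_\cG(x,y)$ for all distinct $x,y\in T$.
In particular, $\Phi(\cH)=\Phi(\cG)$.
\end{lemma}
\begin{proof}
Form a graph whose vertices are the elements of $T$ and the hyperedges of $\cG$. Join each $x\in T$ to the hyperedges that contain it, and join two hyperedges
if they share a vertex outside $T$. By Menger's theorem, the element-connectivity of $x,y\in T$ in this graph is $\lambda_\cG(x,y)$.
Apply Theorem~\ref{elementthm} until every edge has an end in $T$. The vertices outside $T$ then correspond to disjoint connected sets of hyperedges of $\cG$.
Take as hyperedges of $\cH$ the neighbourhoods of those among them that have at least two neighbours. By Menger's theorem again, $\lambda_\cH$ is the element-connectivity in the final graph.
\end{proof}

The \emph{imbalance} of a hypergraph $\cH$ on $T$ is $\iota(\cH)=\sum_{uv\in Y}|d(u)-d(v)|$. We call $\cH$ \emph{balanced} if $\iota(\cH)=0$.

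\begin{lemma}\label{balancelem}
Some balanced hypergraph $\cH$ on $T$ with $\Phi(\cH)=\Phi(B)$ is realised in $B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{splitlem} there are hypergraphs $\cH$ on $T$ that are realised in $B$ and satisfy $\Phi(\cH)=\Phi(B)$. Choose one with minimum degree sum.
Suppose that $d(u)>d(v)=m$ for some gate $uv$. Obtain $\cG$ from $\cH$ by substituting a new vertex $u^*$ for $u$ in all hyperedges and adding $m$ copies of $\{u,u^*\}$.
This replaces $\lambda(u,x)$ by $\min(m,\lambda(u,x))$ for all $x\in T\setminus\{u\}$, and changes no other value of $\lambda$ on $T$.
So $\cP_s$ does not change if $s\leq m$. If $s>m$ then only the position of $u$ in $\cP_s$ can change. But then $\{v\}$ is a class, so that $uv$ lies on no cycle
of $Y/\cP_s$, and $\rho(\cP_s)$ stays the same. Hence $\Phi(\cG)=\Phi(\cH)$.

Apply Lemma~\ref{splitlem} to $\cG$. Identifying $u^*$ with $u$ shows that the resulting hypergraph is realised in $\cH$, and thus in $B$.
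No degree is larger than in $\cH$, and the degree of $u$ is at most $m$. This contradicts the choice of $\cH$.
\end{proof}

\begin{lemma}\label{smalllem}
Some balanced hypergraph $\cH'$ on $T$ whose hyperedges have size at most~$6$ is realised in $B$ and satisfies $\tau(Y)\leq 6\sigma(\cH')$.
\end{lemma}
\begin{proof}
Let $\cH$ be as in Lemma~\ref{balancelem}; then $\tau(Y)\leq 2\sigma(\cH)$ by Lemma~\ref{philem}. The hyperedges of $\cH$ lie in edge-disjoint trees of $B$.
Use Lemma~\ref{treelem} to partition each hyperedge of size at least~$7$ into hyperedges of sizes between $3$ and $6$. The result $\cH'$ is realised in $B$ and
has the same degrees as $\cH$. If $p$ is the number of new hyperedges then $\sigma(\cH)\leq\sigma(\cH')+p$. It remains to show that $p\leq 2\sigma(\cH')$.

Let $\cP$ be an acyclic partition of cost $\sigma(\cH')$. We define a multigraph $\Sigma$ whose vertices are the pairs $(h,X)$ of a hyperedge $h$ of $\cH'$ and a class $X\in\cP$ that meets $h$.
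For each gate $uv$, with $u\in X$ and $v\in X'$ say, choose a bijection between the hyperedges at $u$ and those at $v$, and add an edge between $(h,X)$ and $(h',X')$
whenever $h$ is mapped to $h'$. Since $Y/\cP$ has no loop, the edges at a vertex of $\Sigma$ come from distinct gates. A cycle in $\Sigma$ would thus give a closed walk
in the forest $Y/\cP$ in which consecutive edges are distinct, which is impossible. So $\Sigma$ has no more edges than vertices, that is,
$\frac12\sum_h|h|\leq\sum_h 1+\sigma(\cH')$. Hence $p\leq\sum_h(|h|-2)\leq 2\sigma(\cH')$.
\end{proof}

Now we can take off the layers one at a time. Each step disturbs the balance, but only by an amount that the layer pays for.

\begin{lemma}\label{peellem}
Let $\cH$ be a hypergraph on $T$ whose hyperedges have size at most~$6$. Then there are hypergraphs $\cK_1,\ldots,\cK_q$ on $T$ such that
the hypergraph formed by all their hyperedges, with repetitions, is realised in $\cH$, and such that
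\[
\sigma(\cH)-\iota(\cH)\leq 61\sum_{j=1}^q\rho(\cK_j).
\]
\end{lemma}
\begin{proof}
We use induction on the degree sum. If $\cH$ has no hyperedge, take $q=0$.

Assume first that $d(u)>d(v)$ for some gate $uv$. It suffices to find a hypergraph $\cH'$ that is realised in $\cH$, has hyperedges of size at most~$6$ and smaller degree sum, and satisfies
$\sigma(\cH')-\iota(\cH')\geq\sigma(\cH)-\iota(\cH)$. If $u$ lies in a hyperedge of size at least~$3$, remove $u$ from it. If there are hyperedges $\{u,a\}$ and $\{u,b\}$ with $a\neq b$,
replace them by $\{u,a,b\}$. Either operation lowers $\iota$ by~$1$ and $\sigma$ by at most~$1$.

If neither operation is possible then all hyperedges at $u$ are copies of the same pair $\{u,a\}$, and $a\neq v$ as $d(u)>d(v)$. Delete one copy to obtain $\cH'$. This does not increase $\iota$.
Let $\cP$ be an acyclic partition of least cost for $\cH'$. If $u$ and $a$ share a class then $\cP$ has the same cost for $\cH$. If not, move $u$ to the class of $a$ and put $v$ in a class of its own.
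The partition remains acyclic. The hyperedges at $u$ now cost nothing, which saves $d_\cH(u)-1\geq d_\cH(v)$, while each hyperedge at $v$ costs at most one more than before.
In both cases $\sigma(\cH)\leq\sigma(\cH')$.

So assume that $\cH$ is balanced. Let $\cC$ be the partition of $T$ into the components of $\cH$, put $\rho=\rho(\cC)$, and let $n$ be the number of vertices in components of size at least~$3$.
A class $K$ has degree $|K|$ in $Y/\cC$, and by balance the singleton classes are adjacent only to each other. The other classes therefore span a non-empty multigraph, which shows that
\[
\rho\geq 1+\sum_{K\in\cC,\,|K|\geq 2}\frac{|K|-2}{2}\geq 1+\frac n6.
\]
Let $\cK$ consist of a minimal set of hyperedges of $\cH$ that has the same components as $\cH$. Then $\rho(\cK)=\rho$, and $\cK$ has exactly one hyperedge in each component of size~$2$ and
at most $n$ further hyperedges. Let $\cH'=\cH-\cK$. Every vertex of positive degree loses at least one hyperedge, and so
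\[
\iota(\cH')\leq\sum_{x:\,d_\cH(x)>0}(d_\cK(x)-1)\leq 5n.
\]

Some acyclic partition of least cost for $\cH'$ refines $\cC$, since splitting classes along $\cC$ does not change the cost. Among such partitions choose $\cP$ with the fewest classes.
Two classes of $\cP$ within the same class of $\cC$ lie in the same component of $Y/\cP$, as otherwise we could merge them. Hence $Y/\cP$ and $Y/\cC$ have equally many components,
which implies $|\cP|-|\cC|=\rho$. In particular, $\cP$ splits at most $\rho$ components of size~$2$. Each of the further hyperedges of $\cK$ costs at most~$5$. Thus
\[
\sigma(\cH)\leq\sigma(\cH')+\rho+5n\leq\sigma(\cH')-\iota(\cH')+\rho+10n\leq\sigma(\cH')-\iota(\cH')+61\rho(\cK).
\]
Add $\cK$ to the hypergraphs that induction provides for $\cH'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{layerprop}]
Apply Lemma~\ref{peellem} to the hypergraph of Lemma~\ref{smalllem}, and let $E_j$ consist of the edges of $B$ that are used to realise the hyperedges of $\cK_j$.
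These sets are disjoint, $\rho_Y(E_j)\geq\rho(\cK_j)$, and $\tau(Y)\leq 6\cdot 61\sum_j\rho(\cK_j)$.
\end{proof}

\section{Tokens}\label{sectokens}

Let $G$ be a gated graph with set $M$ of gates, and suppose that each gate $e$ carries some number $r(e)\geq 0$ of \emph{tokens}.
A \emph{token packing} of size $k$ consists of $k$ cycles, no two of which share an ordinary edge, together with $k$ distinct tokens, one for each cycle and lying on a gate of that cycle.
We prove:

\begin{proposition}\label{tokenprop}
If there is no token packing of size $k\geq 2$, then there is a set $Y\subseteq M$ with
\[
\tau(Y)+\sum_{e\in M\setminus Y}r(e)=O(|M|+k\log k).
\]
\end{proposition}

A gate with few tokens can borrow from other gates, provided that most cycles through it also pass through them. We measure this by a distance on $M\cup\{0\}$, where $0$ is a new symbol.
For distinct gates $e,f$, choose a cut whose gates are exactly $e$ and $f$ and that has as few ordinary edges as possible, and let $F_{ef}=F_{fe}$ be the set of its ordinary edges.
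Define $F_{e0}=F_{0e}$ in the same way, from the cuts whose only gate is $e$. Such cuts exist as $M$ is a matching. Put $F_{ee}=F_{00}=\emptyset$ and $\dist(e,f)=|F_{ef}|$.
The symmetric difference of two cuts is a cut, so $\dist$ satisfies the triangle inequality. As cycles meet cuts in an even number of edges,
\fact{through}{every cycle through a gate $e$ meets $F_{e0}$, and it passes through a gate $f$ unless it meets $F_{ef}$.}
A set $I\subseteq M$ is \emph{$t$-separated} if any two distinct elements of $I\cup\{0\}$ have distance at least $t$.

\begin{lemma}\label{seplem}
If $I$ is $t$-separated then $\tau(I)\geq t|I|/4$.
\end{lemma}
\begin{proof}
Let $F$ be a set of ordinary edges that meets all cycles through $I$. The gates in $I$ form a forest on the components of $G-F-I$, and at least $|I|/2$ vertices of this forest have degree $1$ or $2$.
The cut around such a component contains one or two gates, all from $I$, and its ordinary edges lie in $F$. It therefore contains at least $t$ edges of $F$. Each edge of $F$ lies in at most two of these cuts.
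\end{proof}

Put $c_1=366(4+4\gamma)$, fix an integer $b\geq 8c_1$, and let $t_i=b^i$ for $i\geq 0$. A \emph{reserve of level $i$} is a set of
\[
s_i=\lceil t_{i+1}/\log k\rceil
\]
tokens. It \emph{serves} a gate $e$ if all its tokens lie on gates at distance less than $2t_i$ from $e$.

\begin{lemma}\label{reservelem}
Assume that there is no token packing of size $k$. Let $Y\subseteq M$, and let a family of disjoint reserves be given such that every $e\in Y$ is served by one of level $i$
whenever $4t_i\leq\dist(e,0)$. Then $\tau(Y)\leq c_1(|Y|+k\log k)$.
\end{lemma}
\begin{proof}
Let $E_1,\ldots,E_q$ be as in Proposition~\ref{layerprop}, and fix a linear order on $Y$. For each $j$, construct a maximal forest $W_j$ with edges in $E_j\cup M$ greedily,
considering first the edges outside $Y$ and then the gates in $Y$ in their order. Let $Y_j=Y\setminus E(W_j)$, so that $|Y_j|=\rho_Y(E_j)$.
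For $e\in Y$, let $n_e$ be the number of indices $j$ with $e\in Y_j$. Then
\begin{equation}\label{nsum}
\tau(Y)\leq 366\sum_{e\in Y}n_e.
\end{equation}
If $e\in Y_j$ then the cycle in $W_j+e$ contains no later gate of $Y$. Since the layers are disjoint, \eqref{through} implies that
\fact{ne}{$n_e\leq\dist(e,f)$ if $f=0$ or if $f\in Y$ comes later than $e$.}
Let $Y'$ be the set of all $e\in Y$ with $n_e\geq 4$. For $e\in Y'$, define $i=i(e)$ by $4t_i\leq n_e<4t_{i+1}$. By~\eqref{ne}, the family contains a reserve $R_e$ of level $i(e)$ that serves $e$.
These reserves are distinct. Indeed, if $R_e=R_f$ had level $i$ then $\dist(e,f)<4t_i\leq\min(n_e,n_f)$, which~\eqref{ne} excludes for $e\neq f$.

We build a token packing by going through the layers in turn. When we reach layer $j$, let $A_j$ be the set of all $e\in Y_j\cap Y'$ for which $R_e$ contains an unspent token on a gate $f$ with $F_{ef}\cap E_j=\emptyset$.
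Take a largest set of edge-disjoint cycles in $W_j+A_j$, and let $\nu_j$ be its size. Each of these cycles contains a gate $e\in A_j$. By~\eqref{through} it also passes through the corresponding gate $f$,
and we spend the token on $f$ for this cycle. Different cycles of the layer draw on different reserves. So we do obtain a token packing, and $\sum_j\nu_j<k$.

If $\nu_j=0$ then $A_j=\emptyset$. Otherwise, Theorem~\ref{epthm}\,(i) yields
\[
|A_j|=\cyc(W_j+A_j)\leq\gamma(\nu_j+1)\log(\nu_j+1)\leq 2\gamma\nu_j\log k.
\]
Hence $\sum_j|A_j|\leq 2\gamma k\log k$.

We now estimate the sum in~\eqref{nsum}. The gates outside $Y'$ contribute at most $3|Y|$. Every $e\in Y'$ satisfies $n_e<4t_{i(e)+1}\leq 4|R_e|\log k$. Since fewer than $k$ tokens are spent,
the gates whose reserve is completely spent contribute at most $4k\log k$. For any other $e\in Y'$, pick a token of $R_e$ that is never spent, on the gate $f$ say.
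Then $|F_{ef}|<2t_{i(e)}\leq n_e/2$, so $e\in A_j$ for at least $n_e/2$ indices $j$. These gates contribute at most $2\sum_j|A_j|\leq 4\gamma k\log k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tokenprop}]
We set aside tokens in stages $i=0,1,2,\ldots$, starting with $M_0=M$. In stage $i$, choose a maximal $t_i$-separated subset $I_i$ of $M_i$. For each $e\in I_i$ in turn, consider the tokens
that have not yet been set aside and lie on gates at distance less than $t_i$ from $e$. If there are at least $s_i$ of them, set aside $s_i$ as a reserve of level $i$. Otherwise set aside all of them, without forming a reserve.
At the end of the stage, let $M_{i+1}$ consist of the gates in $M_i$ that still carry a token that has not been set aside. Then
\fact{served}{every $f\in M_{i+1}$ with $\dist(f,0)\geq t_i$ is served by a reserve of level $i$.}
Indeed, by maximality some $e\in I_i$ has distance less than $t_i$ from $f$. As $f$ has kept a token, a reserve was formed for $e$, and by the triangle inequality it serves $f$.

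Next we show that
\begin{equation}\label{netsize}
|I_i|\leq 8c_1k\log k/t_i\qquad\text{for all }i\geq 1.
\end{equation}
Form a gated graph $G'$ as follows. For each gate $uv\in I_i$, detach the gate from $u$, attach it to a new vertex $u'$ instead, and join $u'$ to $u$ by $t_i$ parallel ordinary edges.
A token packing in $G'$ gives one of the same size in $G$. No distance in $G'$ is larger than in $G$, and every gate in $I_i$ now has distance at most $t_i$ from~$0$.
The set $I_i$ is still $t_i$-separated, because a cut with fewer than $t_i$ ordinary edges cannot separate any $u$ from $u'$.
By~\eqref{served}, every gate in $I_i$ is served by reserves of all levels below $i$, in $G$ and therefore also in $G'$. So Lemmas~\ref{seplem} and~\ref{reservelem} both apply to $I_i$ in $G'$, and give
$t_i|I_i|/4\leq c_1(|I_i|+k\log k)$. As $t_i\geq b\geq 8c_1$, this implies~\eqref{netsize}.

Let $h$ be the least integer with $t_h>8c_1k\log k$. Then $1\leq h=O(\log k)$. Stop before stage $h$, and put $Y=M_h$.
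By~\eqref{netsize} the set $I_h$ would be empty, which means that $\dist(e,0)<t_h$ for all $e\in Y$. Thus~\eqref{served} and Lemma~\ref{reservelem} yield $\tau(Y)\leq c_1(|M|+k\log k)$.
All tokens on gates outside $Y$ have been set aside, and so their number is at most
\[
\sum_{i=0}^{h-1}|I_i|s_i\leq b|M|+\sum_{i=1}^{h-1}\Big(8c_1bk+\frac{8c_1k\log k}{b^i}\Big)=O(|M|+k\log k).\qedhere
\]
\end{proof}

\section{Proof of main result}\label{secmain}

We turn to Theorem~\ref{thetathm}\,(i). Fix $k\geq 2$ and a graph $G$ with a set $S$ of red edges such that
\fact{nok}{$G$ has no $k$ edge-disjoint red thetas.}
We may assume that
\fact{conn}{$G$ is $2$-connected and $G-S$ is connected.}
Indeed, suppose the theorem holds for $2$-connected graphs with constant $c$, and let $k_1,k_2,\ldots$ be the maximum numbers of edge-disjoint red thetas in those blocks that contain one.
Then $\sum_i k_i<k$, and the hitting sets of the blocks have total size at most $\sum_i c(k_i+1)\log(k_i+1)\leq 2ck\log k$.
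For the second assumption, choose a maximal $S'\subseteq S$ such that $G-S'$ is connected. The edges in $S\setminus S'$ are bridges of $G-S'$, so making them black changes neither the red cycles nor the red thetas.

By Theorem~\ref{thetathm}\,(ii) we may furthermore assume that
\fact{Z}{some vertex set $Z$ with $2\leq|Z|=O(k\log k)$ meets all red thetas, and no red edge has an end in $Z$.}
To achieve the last condition, replace each red edge by a path of length~$3$ in which only the middle edge is red. This preserves~\eqref{nok} and~\eqref{conn}, and an edge hitting set of the new graph gives one of the old graph that is no larger.

Let $\cD$ be the set of components of $G-Z$ that contain a red edge.

\begin{lemma}\label{attachlem}
There is a number $N=O(k\log k)$ with the following property. Let $W_D$ be a spanning tree of $D$ for each $D\in\cD$, and let $U$ be a set of neighbours of $Z$ in these trees
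such that every path in a tree $W_D$ between two vertices of $U$ is red. Then $|U|\leq N$.
\end{lemma}
\begin{proof}
By~\eqref{fan}, for each $D\in\cD$ there is a red $Z$-path with its inner vertices in $D$. In the union of $Z$ and these paths every cycle is red.
So~\eqref{nok} and Lemma~\ref{countlem}, with the vertices of $Z$ as the subgraphs $K_i$, show that $|\cD|\leq 2|Z|+2\gamma k\log k$.

Now consider the union of $Z$, the trees $W_D$, and one edge from each vertex of $U$ to $Z$. Here, too, every cycle is red.
Lemma~\ref{countlem}, with the trees and the vertices of $Z$ as the $K_i$, gives $|U|\leq N:=2(|Z|+|\cD|)+2\gamma k\log k$.
\end{proof}

A \emph{bead} is a connected subgraph of $G$ with exactly one red edge and two distinguished vertices, its \emph{poles}.
A \emph{string} is a union $R=R_1\cup\ldots\cup R_\ell$ of beads such that
\begin{itemize}
\item $R_i$ has poles $p_{i-1}$ and $p_i$, where $p_0,\ldots,p_\ell$ are distinct;
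\item $R_i$ and $R_{i+1}$ share only $p_i$, and beads that are not consecutive are disjoint; and
\item every edge of $G$ at a vertex of $R-\{p_0,p_\ell\}$ belongs to $R$.
\end{itemize}
The vertices $p_0$ and $p_\ell$ are the \emph{ends} of $R$, and its other vertices are \emph{inner} vertices.

\begin{lemma}\label{stringlem}
There is a set $S_0$ of $O(k\log k)$ red edges such that, after these have been made black, the remaining red edges are covered by $O(k\log k)$ edge-disjoint strings.
\end{lemma}
\begin{proof}
Consider the components of the graphs $D-S$ with $D\in\cD$. By~\eqref{conn}, each contains a neighbour of $Z$. Choose one such neighbour and a spanning tree in each of them, and extend these trees to spanning trees $W_D$.
Lemma~\ref{attachlem} shows that there are at most $N$ such components. Let $S_1$ be the set of red edges whose ends lie in different ones. In the union of $S_1$ and the spanning trees of the components every cycle is red,
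so by~\eqref{Z} this union has no theta. Lemma~\ref{countlem} gives $|S_1|\leq 2N$.

Call a block of $G-Z$ \emph{marked} if it contains an edge $e\in S\setminus S_1$. Such an edge lies on a cycle of $G-Z$ that has no other red edge.
Thus a marked block is $2$-connected and, by Lemma~\ref{redlem}\,(ii) and~\eqref{Z}, has exactly one red edge.

Choose a root vertex in each $D\in\cD$. For a block $B$ of $D$, let $t_B$ be its vertex closest to the root, and let $D_B$ be the union of $B$ and all components of $D-V(B)$ that attach to $B-t_B$, together with their edges to $B$.
Then $D_B$ is a union of blocks and meets the other blocks of $D$ at most in $t_B$. The blocks of $D_B$ other than $B$ are \emph{below} $B$.
The \emph{children} of a marked block $B$ are the marked blocks below $B$ that are not below another marked block below $B$.
The \emph{cell} $B^+$ is the union of $B$ and all blocks below $B$ that are neither a child of $B$ nor below one.
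Cells are connected and pairwise edge-disjoint, and the sets $V(B^+)\setminus\{t_B\}$ are pairwise disjoint. If $B'$ is a child of $B$ then $t_{B'}$ lies in $B^+-t_B$.

A marked block $B$ is \emph{exposed} if $B^+-t_B$ contains a neighbour $x_B$ of $Z$. We claim that
\fact{exposed}{at most $N$ marked blocks are exposed.}
For an exposed block $B$, let $v_B\neq t_B$ be the vertex of $B$ closest to $x_B$. By~\eqref{fan}, $B$ has a spanning tree in which the path from $v_B$ to $t_B$ is red.
Together with arbitrary spanning trees of the other blocks, these trees form spanning trees $W_D$. Let $B$ and $B'$ be distinct exposed blocks in $D$, named so that $B'$ is not below $B$.
Then $x_{B'}$ does not lie in $D_B-t_B$, so the path from $x_B$ to $x_{B'}$ in $W_D$ passes through $v_B$ and $t_B$, and is red. Now~\eqref{exposed} follows from Lemma~\ref{attachlem}.

A marked block $B$ without children is exposed, since otherwise $t_B$ would be a cutvertex of $G$. So at most $N$ marked blocks have no child, and hence at most $N$ have two or more children.
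Call a marked block \emph{plain} if it has exactly one child and is not exposed. All but at most $2N$ marked blocks are plain. Let $S_0$ consist of $S_1$ and the red edges of the marked blocks that are not plain, and make these edges black.

The plain blocks split into maximal sequences $B_1,\ldots,B_\ell$ in which $B_{i+1}$ is the child of $B_i$. The child $B_{\ell+1}$ of $B_\ell$ is not plain and determines the sequence, so there are at most $2N$ sequences.
For $i\leq\ell$, the cell $B_i^+$ is a bead with poles $t_{B_i}$ and $t_{B_{i+1}}$. A vertex of $B_i^+-t_{B_i}$ has no neighbour in $Z$, and lies in no block outside the cell other than $B_{i+1}$.
Therefore $B_1^+\cup\ldots\cup B_\ell^+$ is a string. These strings are edge-disjoint and contain all edges that are still red.
\end{proof}

From now on the edges in $S_0$ are black; this preserves~\eqref{nok}. In the next lemma, $J+xy$ denotes $J$ with a new edge between $x$ and $y$, possibly parallel to an old one.

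\begin{lemma}\label{beadlem}
Let $R_i$ be a bead of a string, with poles $x,y$, and assume that $R_i$ contains $w+1\geq 2$ edge-disjoint $x$--$y$~paths.
Then $R_i$ has edge-disjoint subgraphs $J_1,\ldots,J_w$ containing $x$ and $y$ such that every $J_j+xy$ is $2$-connected and $J_1$ contains a red cycle.
\end{lemma}
\begin{proof}
The graph $R_i+xy$ is $2$-connected, as a cutvertex of it would be a cutvertex of $G$. If the red edge of $R_i$ lies on one of the paths, let $J_1$ be the union of this path and one other.
All degrees in $J_1$ are even, so the red edge lies on a cycle of $J_1$. Otherwise let $U$ be the set of vertices on the paths. By~\eqref{fan} there is a $U$-path $Q\subseteq R_i$ through the red edge.
Let $J_1$ be the union of $Q$ and two of the paths that between them contain both ends of $Q$. Then $Q$ lies on a cycle of $J_1$.
In both cases $J_1+xy$ consists of two cycles through the edge $xy$ and possibly an ear, and so is $2$-connected. The other $w-1$ paths serve as $J_2,\ldots,J_w$.
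\end{proof}

\begin{proof}[Proof of Theorem~\ref{thetathm}\,(i)]
We turn $G$ into a gated graph $G^*$. Let $R$ be one of the strings of Lemma~\ref{stringlem}, with ends $u,v$ and with $\ell_R$ beads, and let $w_R+1$ be the maximum number of edge-disjoint $u$--$v$~paths in $R$.
Delete the edges and inner vertices of $R$. Add two new vertices $u',v'$, a gate $e_R=u'v'$, and two \emph{bundles} of $w_R$ parallel edges each, one between $u$ and $u'$ and one between $v'$ and $v$.
Put $\lfloor\ell_R/2\rfloor$ tokens on $e_R$, and give each token two beads of $R$ of its own. We do this for all strings; an inner vertex of one string lies in no other. The set $M$ of gates has size $O(k\log k)$.

Suppose that $G^*$ has a token packing of size $k$. At most $w_R$ of its cycles pass through $e_R$. In every bead of $R$, give each of these cycles a different one of the subgraphs from Lemma~\ref{beadlem}.
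If the bead belongs to the token of one of the cycles, make sure that this cycle receives $J_1$. Now replace, in every cycle of the packing, each path $uu'v'v$ by the union of the subgraphs that the cycle has received in the corresponding string.
We obtain $k$ edge-disjoint $2$-connected subgraphs of $G$. Each contains two red cycles that lie in different beads, and so contains a red theta by Lemma~\ref{redlem}\,(ii). This contradicts~\eqref{nok}.

Hence Proposition~\ref{tokenprop} yields a set $Y\subseteq M$ and a set $F^*$ of ordinary edges such that $F^*$ meets every cycle of $G^*$ through a gate in $Y$, and
\[
|F^*|+\sum_{e_R\notin Y}\lfloor\ell_R/2\rfloor=O(k\log k).
\]
Let $F\subseteq E(G)$ consist of
\begin{itemize}
\item the edges of $F^*$ that are edges of $G$;
\item for each string $R$ such that $F^*$ contains all of one of its bundles, which includes the case $w_R=0$, a set of $w_R+1$ edges that separates the ends of $R$ within $R$; and
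\item for each string $R$ with $e_R\notin Y$, its $\ell_R$ red edges.
\end{itemize}
Then $|F|\leq|F^*|+2\sum_{e_R\notin Y}\lfloor\ell_R/2\rfloor+2|M|=O(k\log k)$.

Suppose that $G-F$ contains a red theta $\theta$. One of its red edges lies in a string $R$, and $e_R\in Y$. A $2$-connected subgraph of $R$ lies in a single bead, whereas $\theta$ has at least two red edges.
So $\theta\not\subseteq R$, and some cycle $C$ of $\theta$ has an edge in $R$ and an edge outside $R$. In each string in which $C$ has an edge, it follows a path from one end to the other.
By the choice of $F$, both bundles of such a string have an edge outside $F^*$. Thus $C$ gives rise to a cycle through $e_R$ in $G^*-F^*$, which is impossible.

It follows that $F\cup S_0$ meets every theta that was red in the original colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Colour the edges incident with $A$ red, so that the red cycles are the $A$-cycles. If $G$ has no $k$ edge-disjoint (resp.\ disjoint) even $A$-cycles, then by Lemma~\ref{redlem}\,(i) it has no $k$ edge-disjoint (resp.\ disjoint) red thetas.
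By Theorem~\ref{thetathm} we can delete $O(k\log k)$ edges (resp.\ vertices) to obtain a graph $G'$ without red thetas. By Lemma~\ref{redlem}\,(ii), every red cycle of $G'$ contains all red edges of its block.

For~(i), note that fewer than $k$ blocks of $G'$ contain an even red cycle. One red edge from each of them completes the hitting set.

For~(ii), root the block-tree of each component of $G'$ at a block. Among the blocks that contain an even red cycle, choose $B$ as far from its root as possible.
Put an end of a red edge of $B$ into the hitting set, and also the cutvertex above $B$ if there is one. Every even red cycle that avoids these vertices is disjoint from $B$.
As $G'-V(B)$ has no $k-1$ disjoint even red cycles, induction shows that at most $2(k-1)$ further vertices are needed in total.
\end{proof}

\end{document}
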